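\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}

\title[Optimal G--N inequality in the full range]{Optimal Gagliardo--Nirenberg inequalities for rearrangement invariant spaces in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the triples of rearrangement invariant Banach function spaces $X,Y,Z$ for which the Gagliardo--Nirenberg inequality
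\[
\|\nabla^j u\|_X\lesssim\|\nabla^k u\|_Y^{\theta}\|u\|_Z^{1-\theta}
\]
holds on $\R^d$. Here $d\geq1$, $0\leq j<k$ and $0\leq\theta\leq1$ are arbitrary, and nothing is assumed about the spaces. Characterizations were known at the endpoints $\theta=j/k$ and $\theta=1$. For every $\theta>j/k$ we reduce the inequality to a one-dimensional Hardy-type inequality, decide when a target $X$ exists, and identify the smallest one. The Lorentz and Orlicz cases follow as consequences. The underlying result determines, up to a factor depending only on $d$ and $k$, how large $\|\nabla^ju\|_X$ can be under given bounds for $\|\nabla^ku\|_Y$ and $\|u\|_Z$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{GN}
\|\nabla^j u\|_X\lesssim\|\nabla^k u\|_Y^{\theta}\|u\|_Z^{1-\theta}
\end{equation}
for functions on $\R^d$, where $0\leq j<k$ and $X,Y,Z$ are function spaces. Its oldest instances, due to Landau and Kolmogorov, concern the supremum norm on the line and have $\theta=j/k$. Many of the instances used in partial differential equations have $j/k<\theta<1$. Examples are Nash's inequality and Ladyzhenskaya's planar inequality
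\[
\|u\|_{L^4}\lesssim\|\nabla u\|_{L^2}^{1/2}\|u\|_{L^2}^{1/2}.
\]
The theory for Lebesgue spaces and $\theta\in[j/k,1]$ goes back to Gagliardo \cite{Ga} and Nirenberg \cite{Ni}. This range of $\theta$ has since been studied for fractional Sobolev spaces \cite{BM} and for Lorentz spaces \cite{BKO,WWY}.

For general rearrangement invariant (r.i.) spaces, the theory has developed at the two ends of the interval $[j/k,1]$. When $\theta=1$, \eqref{GN} is a Sobolev inequality. Edmunds, Kerman and Pick \cite{EKP,KP} reduced such inequalities on bounded domains to one-dimensional Hardy inequalities and found the optimal targets. Cianchi, Pick and Slav\'ikov\'a \cite{CPS} showed that optimal higher-order embeddings arise by iterating first-order ones. The whole space was treated by Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS} and by Mihula \cite{Mi}, and a weighted first-order version is given in \cite{MO}.

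When $\theta=j/k$, the pointwise estimates of Ka{\l}amajska \cite{Kal} and of Maz$'$ya and Shaposhnikova \cite{MS} lead to inequalities in Orlicz spaces \cite{KPP} and in r.i. spaces \cite{FFRS}. Le\'snik, Roskovec and Soudsk\'y \cite{LRS1} formulated the inequality with the Calder\'on--Lozanovskii target $Y^{j/k}Z^{1-j/k}$, under a restriction on Boyd indices. They proved that this target is optimal for $j=1$, $k=2$ and $Z\subset Y$, with partial statements under weaker inclusions. The same authors removed the restriction on Boyd indices in \cite{LRS2}. Recently Hu, Li, Yang and Yuan \cite{HLYY} proved the optimality for all $1\leq j<k$ without any inclusion between $Y$ and $Z$.

We know of no characterization for $j/k<\theta<1$. This case cannot be reached by interpolating between the two endpoint inequalities, since one of them may not exist. Already for $d=2$, $j=0$, $k=1$ and $Y=L^2$, the setting of Ladyzhenskaya's inequality, no r.i. space $X$ satisfies \eqref{GN} with $\theta=1$. Our aim is to settle the problem for every $\theta$.

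\section{Results}

Throughout, $d\geq1$ and $0\leq j<k$ are integers, $X,Y,Z$ are r.i. spaces, and
\[
m=k-j,\qquad E=Y^{j/k}Z^{1-j/k}\quad(E=Z\text{ if }j=0).
\]
The standard notation is recalled in Section \ref{prelim}. We call $u\in W^{k,1}_{\loc}(\R^d)$ \emph{admissible} if $u\in Z$, $\nabla^ku\in Y$ and, in the case $j=0$ only, $u^*(\infty)=0$. The last condition excludes nonzero constants and is automatic if $Z$ does not contain them. Let $\mathcal G$ be the set of nonzero, nonnegative, bounded measurable functions with compact support in $(0,\infty)$, and put
\[
Hg(t)=\int_t^\infty s^{\frac md-1}g(s)\,ds,\qquad g\in\mathcal G.
\]

\begin{Theorem}[Characterization of the Gagliardo--Nirenberg inequality]\label{main}
Let $0\leq\theta\leq1$. Inequality \eqref{GN} holds for all $u\in C_c^\infty(\R^d)$ if and only if it holds for all admissible $u$. Moreover:
\begin{enumerate}[\upshape(i)]
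\item If $\theta<j/k$, it never holds.
\item If $\theta=j/k$, it holds if and only if $E\hookrightarrow X$.
\item If $j/k<\theta\leq1$, it holds if and only if
\begin{equation}\label{Hardy}
\|Hg\|_X\lesssim\|g\|_Y^{\theta}\,\|t^{j/d}Hg\|_Z^{1-\theta},\qquad g\in\mathcal G.
\end{equation}
\end{enumerate}
\end{Theorem}

Point (ii) is the result of \cite{LRS1,LRS2,HLYY}, and point (iii) for $\theta=1$, $j=0$, $k<d$ is essentially the reduction principle of \cite{Mi}. The main new case is $j/k<\theta<1$.

To describe the optimal target, we introduce
\[
\kappa(t)=t^{\frac{j-k\theta}{d}}\varphi_Y(t)^\theta\varphi_Z(t)^{1-\theta},\qquad
\psi(\sigma)=\inf_{\tau\geq2\sigma}\frac{\bigl(\tau^{j/d}\varphi_Z(\tau)\bigr)^{1-\theta}}{\|t^{\frac md-1}\chi_{(\sigma,\tau)}\|_{Y'}^{\theta}},
\]
where $\varphi_Y,\varphi_Z$ are the fundamental functions. The usual scaling argument gives the necessary condition $\varphi_X\lesssim\kappa$ for \eqref{GN}.

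\begin{Theorem}[Optimal target]\label{optimal}
Let $j/k<\theta\leq1$. If $\psi(1)=0$, then \eqref{GN} holds for no r.i. space $X$. If $\psi(1)>0$, then
\begin{equation}\label{dualnorm}
\|v\|_\theta=\sup_{g\in\mathcal G}\frac{\int_0^\infty t^{m/d}v^{**}(t)g(t)\,dt}{\|g\|_Y^{\theta}\,\|t^{j/d}Hg\|_Z^{1-\theta}}
\end{equation}
is an r.i. Banach function norm, and its associate space $X_\theta$ is the optimal target: \eqref{GN} holds if and only if $X_\theta\hookrightarrow X$. Its fundamental function is equivalent to $\psi$.

If $j\geq1$ and $\theta<1$, then in either case
\begin{equation}\label{psikappa}
\psi(\sigma)\approx\inf_{t\geq\sigma}\kappa(t).
\end{equation}
\end{Theorem}

For $\theta=1$, \eqref{dualnorm} becomes the norm $\|t^{m/d}v^{**}\|_{Y'}$ familiar from \cite{KP,Mi}.

Both theorems come from a statement in which $\theta$ does not appear. For $a,b>0$ let
\begin{align*}
\Omega(a,b)&=\sup\bigl\{\|\nabla^ju\|_X:\ u\text{ admissible},\ \|\nabla^ku\|_Y\leq a,\ \|u\|_Z\leq b\bigr\},\\
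\omega(a,b)&=\sup\bigl\{\|Hg\|_X:\ g\in\mathcal G,\ \|g\|_Y\leq a,\ \|Hg\|_E\leq a^{j/k}b^{1-j/k}\bigr\},
\end{align*}
and let $\Omega_0$ be defined like $\Omega$, with $u\in C_c^\infty(\R^d)$. These quantities may be infinite.

\begin{Theorem}[Landau--Kolmogorov problem for r.i. spaces]\label{modulus}
For all $a,b>0$,
\[
\Omega_0(a,b)\approx\Omega(a,b)\approx\omega(a,b),
\]
with constants depending only on $d$ and $k$.
\end{Theorem}

Thus every estimate of $\|\nabla^ju\|_X$ by an increasing function of $\|\nabla^ku\|_Y$ and $\|u\|_Z$ reduces to one dimension. For example, $\|\nabla^ju\|_X\lesssim\|\nabla^ku\|_Y+\|u\|_Z$ holds if and only if $\|Hg\|_X\lesssim\|g\|_Y+\|Hg\|_E$.

In the interior of the range, the scaling condition is often sufficient as well.

\begin{Corollary}\label{separated}
Let $j/k<\theta<1$ and $\delta_n=2^{nk/d}\varphi_Z(2^n)/\varphi_Y(2^n)$. Suppose that
\begin{equation}\label{sep}
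\sup_{s>0}\#\{n\in\ZZ:s\leq\delta_n\leq2s\}<\infty,
\end{equation}
which is true for all $Y,Z$ when $k>d$. Then \eqref{GN} holds if and only if $\varphi_X\lesssim\kappa$.
\end{Corollary}

Next we list the optimal targets for Lorentz spaces. We admit $L^{Q,q}$ with $1<Q<\infty$ and $1\leq q\leq\infty$, and also with $Q=q\in\{1,\infty\}$.

\begin{Corollary}\label{Lorentz}
Let $j/k<\theta<1$, $Y=L^{Q,q}$ and $Z=L^{R,r}$. Put
\[
\lambda=\frac1Q-\frac md,\qquad\mu=\frac1R+\frac jd,\qquad\nu=\theta\lambda+(1-\theta)\mu,\qquad\frac1p=\frac\theta q+\frac{1-\theta}r,
\]
and $P=1/\nu$ if $\nu>0$.
\begin{enumerate}[\upshape(i)]
\item If $\nu<0$, or if $\lambda=\mu=0$ and $q>1$, there is no r.i. target.
\item In the remaining cases with $\nu=0$, we have $X_\theta=L^\infty$.
\item If $\nu>0$ and $\lambda\neq\mu$, then $X_\theta=L^{P,1}$.
\item If $\lambda=\mu>0$ and $q=r$, then $X_\theta=L^{P,q}$.
\item If $\lambda=\mu>0$ and $q\neq r$, then
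\[
\|F\|_{X_\theta}\approx\bigl\|\bigl(2^{n/P}F^{**}(2^n)\bigr)_{n\in\ZZ}\bigr\|_{\ell^{p,1}}.
\]
The smallest target among the spaces $L^{P,s}$ is $L^{P,p}$, and $X_\theta\subsetneq L^{P,p}$.
\end{enumerate}
\end{Corollary}

For $1<Q,R<\infty$, the inequality with the target in (iii) is contained in \cite{BKO}. Point (v) shows that, unlike at the endpoints, the optimal target can leave the scale $L^{P,s}$.

For Orlicz spaces we obtain a criterion free of growth conditions.

\begin{Corollary}\label{Orlicz}
Let $j/k<\theta\leq1$ and let $X=L^{M_0}$, $Y=L^{M_1}$, $Z=L^{M_2}$ for arbitrary Young functions $M_0,M_1,M_2$. Then \eqref{GN} holds if and only if $\varphi_X\lesssim\psi$. If $j\geq1$ and $\theta<1$, this is equivalent to
\[
M_1^{-1}(s)^\theta M_2^{-1}(s)^{1-\theta}\lesssim s^{\frac{k\theta-j}{d}}M_0^{-1}(s),\qquad s>0.
\]
\end{Corollary}

For $k=1$ and $\theta=1$, the sharp Orlicz target was found by Cianchi \cite{Ci}.

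The estimate $\Omega\lesssim\omega$ is proved in Section \ref{upper}. A minimax argument reduces it to an additive inequality between Lorentz endpoint spaces. We prove that inequality by Maz$'$ya's truncation method \cite{Ma,MMP}, iterated in the spirit of \cite{CPS}. The truncation is used only at those scales where the lower-order term gives no control. This produces error terms, which live on a lacunary set of scales and can be estimated by the theorem of \cite{LRS2}. No maximal operator is used, so spaces close to $L^1$ are included. The converse estimate and the remaining statements are proved in Section \ref{Optimality}.

\section{Preliminaries}\label{prelim}

The notation $F\lesssim G$ means $F\leq CG$, and $F\approx G$ means $F\lesssim G\lesssim F$. In the proofs, $C$ depends only on $d$, $k$, $\theta$, on the constants in any assumed inequality and, for concrete spaces, on their exponents.

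\subsection{Function spaces}
An \emph{r.i. space} is a rearrangement invariant Banach function space over $(0,\infty)$ in the sense of \cite{BS}. In particular, it has the Fatou property and is contained in $L^1+L^\infty$. For a real measurable function $f$ on $\R^d$ or on $(0,\infty)$, we write $f_*(s)=|\{|f|>s\}|$, denote the nonincreasing rearrangement by $f^*$, and put $f^{**}(t)=\frac1t\int_0^tf^*$ and $\|f\|_X=\|f^*\|_X$. The associate space is $X'$ and the fundamental function is $\varphi_X(t)=\|\chi_{(0,t)}\|_X$. We use the following facts from \cite[Chapters 2 and 3]{BS}.
\begin{itemize}
\item[(F1)] $\|f\|_X=\sup\int_0^\infty|fv|=\sup\int_0^\infty f^*v^*$, the suprema being over $\|v\|_{X'}\leq1$. Also $\varphi_X(t)\varphi_{X'}(t)=t$.
\item[(F2)] $\|f(s\,\cdot)\|_X\leq\max\{1,1/s\}\|f\|_X$. Hence $f_*\leq Cg_*$ with $C\geq1$ implies $\|f\|_X\leq C\|g\|_X$.
\item[(F3)] Averaging over a countable family of disjoint sets of finite positive measure is a contraction on $X$.
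\end{itemize}

We call $\Phi\colon(0,\infty)\to[0,\infty)$ \emph{quasi-concave} if $\Phi$ is nondecreasing and $\Phi(t)/t$ is nonincreasing. Fundamental functions are quasi-concave. We put $\Phi(0)=0$, $\Phi(\infty)=\lim_{t\to\infty}\Phi(t)$ and
\[
\Lambda_\Phi(f)=\int_0^\infty\Phi(f_*(s))\,ds.
\]
If $\Phi(t)=\int_0^tv^*$, then $\Lambda_\Phi(f)=\int_0^\infty f^*v^*$. The least concave majorant of $\Phi$ is at most $2\Phi$. Therefore, for $\Phi\not\equiv0$, the functional $\Lambda_\Phi$ is within a factor $2$ of the norm of an r.i. space, the \emph{Lorentz endpoint space}, which we also denote by $\Lambda_\Phi$. One has $\Lambda_\Phi\hookrightarrow X$ if and only if $\varphi_X\lesssim\Phi$; see \cite[Chapter 2, Section 5]{BS}.

A \emph{Young function} is a convex, left-continuous $M\colon[0,\infty)\to[0,\infty]$ with $M(0)=0$ that is not constant on $(0,\infty)$. The Orlicz space $L^M$ carries the Luxemburg norm, so $\|f\|_{L^M}\leq1$ if and only if $\int M(|f|)\leq1$. Its fundamental function is $1/M^{-1}(1/t)$, where $M^{-1}(s)=\sup\{t:M(t)\leq s\}$. For sequences, $\|x\|_{\ell^{p,1}}=\sum_{i\geq1}i^{1/p-1}x_i^*$.

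\subsection{Derivatives and the Calder\'on--Lozanovskii construction}
Inside norms and rearrangements, $\nabla^iu$ stands for $|\nabla^iu|$, the sum of the absolute values of the partial derivatives of order $i$. For $0<\vartheta<1$, the Calder\'on--Lozanovskii space $Y^\vartheta Z^{1-\vartheta}$ is the r.i. space with the norm
\[
\|f\|_{Y^\vartheta Z^{1-\vartheta}}=\inf\bigl\{\|G\|_Y^\vartheta\|K\|_Z^{1-\vartheta}:\ |f|\leq G^\vartheta K^{1-\vartheta},\ 0\leq G\in Y,\ 0\leq K\in Z\bigr\}.
\]
We rely on the following theorem of Le\'snik, Roskovec and Soudsk\'y.

\begin{Theorem}[{\cite[Theorem 1.1]{LRS2}}]\label{LRS}
Let $1\leq i<k$. There is $C=C(d,k)$ such that, for all r.i. spaces $Y,Z$ and all $u\in W^{k,1}_{\loc}(\R^d)$ with $u\in Z$ and $\nabla^ku\in Y$,
\[
\|\nabla^iu\|_{Y^{i/k}Z^{1-i/k}}\leq C\|\nabla^ku\|_Y^{i/k}\|u\|_Z^{1-i/k}.
\]
\end{Theorem}

Suppose that $u,\nabla^ku\in L^1+L^\infty$. Taking $Y=Z$ with the norm $f\mapsto f^{**}(t)$, we get
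\[
(\nabla^iu)^{**}(t)\leq C(\nabla^ku)^{**}(t)^{i/k}u^{**}(t)^{1-i/k}.
\]
Thus all intermediate derivatives belong to $L^1+L^\infty$. If $\Phi(\infty)=\infty$, then $\Lambda_\Phi(f)<\infty$ forces $f^{**}(\infty)=f^*(\infty)=0$. Hence
\begin{equation}\label{tail}
\Lambda_\Phi(\nabla^ku)<\infty\ \text{ and }\ \Phi(\infty)=\infty\quad\Longrightarrow\quad(\nabla^iu)^*(\infty)=0\ \text{ for }1\leq i\leq k.
\end{equation}

\subsection{Discretization}
Let $I_n=(2^{n-1},2^n]$ for $n\in\ZZ$, and let $\mathcal C$ be the set of finitely supported nonnegative sequences on $\ZZ$. For $c\in\mathcal C$ put
\[
f_c=\sum_nc_n\chi_{(0,2^n]},\qquad g_c=\sum_n2^{-nm/d}c_n\chi_{I_n},\qquad h_c=\sum_n2^{nj/d}c_n\chi_{I_n}.
\]
Given $g\in\mathcal G$, let $c_n=\int_{I_n}s^{m/d-1}g(s)\,ds$. Then $f_c(2t)\leq Hg(t)\leq f_c(t)$, and $\|g_c\|_Y\lesssim\|g\|_Y$ by (F3). Conversely, every nonzero $c\in\mathcal C$ arises in this way from $g=g_c/\int_{1/2}^1s^{m/d-1}ds$. By (F2) it follows that
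\begin{equation}\label{omegadisc}
\omega(a,b)\approx\sup\bigl\{\|f_c\|_X:\ c\in\mathcal C,\ \|g_c\|_Y\leq a,\ \|f_c\|_E\leq a^{j/k}b^{1-j/k}\bigr\},
\end{equation}
and that \eqref{Hardy} is equivalent to
\begin{equation}\label{Hardydisc}
\|f_c\|_X\lesssim\|g_c\|_Y^\theta\,\|t^{j/d}f_c\|_Z^{1-\theta},\qquad c\in\mathcal C.
\end{equation}
Finally, $t^{j/d}f_c(t)\leq\sum_{l\geq0}2^{-lj/d}h_c(2^lt)$, so (F2) gives
\begin{equation}\label{hc}
\|t^{j/d}f_c\|_Z\lesssim\|h_c\|_Z\qquad\text{if }j\geq1.
\end{equation}

\section{Additive form of the Gagliardo--Nirenberg inequality}\label{upper}

In this section we prove that $\Omega\lesssim\omega$. We begin with an elementary estimate.

\begin{Lemma}\label{weight}
Let $\Phi$ be quasi-concave, let $J\subset\ZZ$, and let $(A_n)_{n\in J}$ be disjoint measurable sets with $|A_n|\leq2^{n+1}$. Suppose that $0\leq\gamma_n\leq\Phi(2^n)$ and $\sum_{i\in J,\,i\leq n}\gamma_i\leq C_0\gamma_n$ for $n\in J$. Then, for every measurable $F$,
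\[
\sum_{n\in J}2^{-n}\gamma_n\int_{A_n}|F|\leq(2C_0+1)\Lambda_\Phi(F).
\]
\end{Lemma}

\begin{proof}
By the layer-cake formula and monotone convergence, it suffices to consider $F=\chi_A$ with $0<|A|<\infty$. The terms with $2^n\leq|A|$ are at most $2\gamma_n$, so their sum is at most $2C_0\Phi(|A|)$. For the other terms $2^{-n}\gamma_n\leq\Phi(|A|)/|A|$, so their sum is at most $\Phi(|A|)$.
\end{proof}

The next proposition is the main analytic step.

\begin{Proposition}\label{key}
Let $m\geq1$, and let $V,\Phi,\Psi$ be quasi-concave functions with
\begin{equation}\label{VPP}
V(2^n)\leq2^{-nm/d}\Phi(2^n)+\Psi(2^n),\qquad n\in\ZZ.
\end{equation}
Let $w\in W^{m,1}_{\loc}(\R^d)$ satisfy $w,\nabla^mw\in L^1+L^\infty$, and assume that $w^*(\infty)=0$ or $\Phi(\infty)<\infty$. Then
\begin{equation}\label{keyineq}
\Lambda_V(w)\leq C(d,m)\bigl(\Lambda_\Phi(\nabla^mw)+\Lambda_\Psi(w)\bigr).
\end{equation}
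\end{Proposition}

\begin{proof}
We may assume that $V$ is positive and that the right-hand side is finite. Write $v_n=V(2^n)$.

\emph{Step 1: the case $m=1$.} Put $s_n=w^*(2^n)$. Then $2^n<w_*(s)\leq2^{n+1}$ exactly when $s_{n+1}\leq s<s_n$, and for these levels $V(w_*(s))\leq2v_n$. Let $J=\{n:v_n>2\Psi(2^n)\}$. At the levels belonging to an index $n\notin J$ we have $V(w_*(s))\leq4\Psi(w_*(s))$. The same bound holds at the levels $s>0$ with $w_*(s)=\infty$. Indeed, if such a level exists, then $\Phi(\infty)<\infty$, and \eqref{VPP} gives $V(\infty)\leq\Psi(\infty)$. Therefore
\begin{equation}\label{levels}
\Lambda_V(w)\leq4\Lambda_\Psi(w)+2\sum_{n\in J}v_n(s_n-s_{n+1}).
\end{equation}

The sets $A_n=\{s_{n+1}<|w|<s_n\}$ are disjoint and $|A_n|\leq2^{n+1}$. If $s_n>s_{n+1}$, the truncation
\[
w_n=\min\{(|w|-s_{n+1})_+,\ s_n-s_{n+1}\}
\]
is bounded, vanishes outside a set of finite measure, and satisfies $|\nabla w_n|=|\nabla w|\chi_{A_n}$. So $w_n\in W^{1,1}(\R^d)$. It equals $s_n-s_{n+1}$ on a set of measure at least $2^n$. The Sobolev inequality $\|w_n\|_{L^{d/(d-1)}}\lesssim\|\nabla w_n\|_{L^1}$, with $L^\infty$ on the left if $d=1$, gives
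\[
v_n(s_n-s_{n+1})\lesssim2^{-n}\,2^{n/d}v_n\int_{A_n}|\nabla w|.
\]
For $n\in J$ we have $\gamma_n:=2^{n/d}v_n/2\leq\Phi(2^n)$ by \eqref{VPP}. Since $(v_n)$ is nondecreasing, Lemma \ref{weight} applies with $C_0=(1-2^{-1/d})^{-1}$. It bounds the sum in \eqref{levels} by a multiple of $\Lambda_\Phi(\nabla w)$.

\emph{Step 2: selection of scales.} From now on $m\geq2$. Let $\bar v_n$ be the largest integer power of $2$ not exceeding $v_n$, and put
\[
S=\{n:2\Psi(2^n)<\bar v_n\},\qquad\Sigma=\{n\in S:n+1\notin S\}.
\]
Then
\begin{equation}\label{onS}
2^{nm/d}v_n\leq2\Phi(2^n)\quad(n\in S),\qquad v_n\leq4\Psi(2^n)\quad(n\notin S).
\end{equation}
If $n\in\Sigma$, then $v_n\leq v_{n+1}\leq4\Psi(2^{n+1})\leq8\Psi(2^n)$. If $n<n'$ both belong to $\Sigma$, then
\[
\bar v_n\leq\bar v_{n+1}\leq2\Psi(2^{n+1})\leq2\Psi(2^{n'})<\bar v_{n'},
\]
so $\bar v_{n'}\geq2\bar v_n$. Consequently $\sum_{i\in\Sigma,\,i\leq n}v_i\leq4v_n$ for $n\in\Sigma$.

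\emph{Step 3: the error terms.} For $0\leq i\leq m$ define
\[
y_i=\sum_{n\in\Sigma}2^{ni/d}v_n\frac{\chi_{I_n}}{|I_n|},\qquad\text{so that}\qquad y_i=y_m^{i/m}y_0^{1-i/m}.
\]
Put $\Psi_0=4\Psi$ and $\Psi_i(t)=\int_0^ty_i^*$ for $1\leq i<m$. We claim that these functions are finite and that
\begin{equation}\label{error}
\Lambda_{\Psi_i}(\nabla^iw)\lesssim\Lambda_\Phi(\nabla^mw)+\Lambda_\Psi(w),\qquad0\leq i<m.
\end{equation}
This is trivial if $i=0$ or $\Sigma=\emptyset$. Otherwise $\Phi$ and $\Psi$ are nonzero. By Step 2 and Lemma \ref{weight} with $A_n=I_n$,
\[
\int_0^\infty|F|y_m\lesssim\Lambda_\Phi(F),\qquad\int_0^\infty|F|y_0\lesssim\Lambda_\Psi(F)
\]
for all $F$. Let $E_i=(\Lambda_\Phi)^{i/m}(\Lambda_\Psi)^{1-i/m}$. H\"older's inequality gives $\|y_i\|_{E_i'}\lesssim1$. Hence $\Psi_i$ is finite and
\[
\Lambda_{\Psi_i}(\nabla^iw)=\int_0^\infty(\nabla^iw)^*y_i^*\lesssim\|\nabla^iw\|_{E_i}.
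\]
Now \eqref{error} follows from Theorem \ref{LRS}, applied with $m$ in place of $k$.

\emph{Step 4: iteration.} Put $V_0=V$ and
\[
V_i(t)=\sup_{n\in S}2^{ni/d}v_n\min\{1,2^{-n}t\},\qquad1\leq i\leq m,
\]
with $\sup\emptyset=0$. By \eqref{onS} we have $V_m\leq2\Phi$, and clearly $V_i\leq V+V_m$. So all $V_i$ are finite and quasi-concave. We claim that
\begin{equation}\label{chain}
V_i(2^l)\leq2^{-l/d}V_{i+1}(2^l)+\Psi_i(2^l),\qquad l\in\ZZ,\ 0\leq i<m.
\end{equation}
For $i=0$, the first term on the right is at least $v_l$ if $l\in S$, and the second is at least $v_l$ if $l\notin S$. For $i\geq1$, consider the term with index $n\in S$ in the definition of $V_i(2^l)$.
\begin{itemize}
\item If $n\geq l$, it is at most $2^{-l/d}$ times the corresponding term of $V_{i+1}(2^l)$.
\item If $n<l$ and $l\in S$, it is at most the term with index $l$, which has just been estimated.
\item If $n<l$ and $l\notin S$, there is $n'\in\Sigma$ with $n\leq n'<l$. The term is then at most $2^{n'i/d}v_{n'}=\int_{I_{n'}}y_i\leq\Psi_i(2^l)$.
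\end{itemize}
This proves \eqref{chain}.

We apply Step 1 with the triple $(V_i,V_{i+1},\Psi_i)$ to each partial derivative of $w$ of order $i$. Let us check the condition at infinity. If $\Phi(\infty)<\infty$, then $S$ is bounded above by \eqref{onS}, and so $V_{i+1}(\infty)<\infty$. If $\Phi(\infty)=\infty$, then $(\nabla^iw)^*(\infty)=0$, by assumption for $i=0$ and by \eqref{tail} for $i\geq1$. We obtain
\[
\Lambda_{V_i}(\nabla^iw)\lesssim\Lambda_{V_{i+1}}(\nabla^{i+1}w)+\Lambda_{\Psi_i}(\nabla^iw),\qquad0\leq i<m.
\]
These inequalities, together with \eqref{error} and $V_m\leq2\Phi$, give \eqref{keyineq}.
\end{proof}

The following lemma produces the functions $\Phi$ and $\Psi$ from a one-dimensional inequality.

\begin{Lemma}\label{minimax}
Suppose that $\sum_nc_nV(2^n)\leq\|g_c\|_Y+\|f_c\|_E$ for all $c\in\mathcal C$. Then there are quasi-concave $\Phi,\Psi$ satisfying \eqref{VPP} such that $\Lambda_\Phi(F)\leq\|F\|_Y$ and $\Lambda_\Psi(F)\leq\|F\|_E$ for all $F$.
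\end{Lemma}

\begin{proof}
Fix $L\in\mathbb N$. Let $\Delta$ be the set of $c\in\mathcal C$ supported in $[-L,L]$ with $\sum c_n=1$. Let $\mathcal B$ be the set of pairs $(y,z)$ of nonnegative functions that are constant on each of the intervals $(0,2^{-L-1}],I_{-L},\dots,I_L$, vanish elsewhere, and satisfy $\|y\|_{Y'}\leq1$ and $\|z\|_{E'}\leq1$. Both sets are compact, convex and finite-dimensional. By (F1), (F3) and the assumption,
\[
\min_{c\in\Delta}\ \max_{(y,z)\in\mathcal B}\Bigl(\int_0^\infty(g_cy+f_cz)-\sum_nc_nV(2^n)\Bigr)\geq0.
\]
The expression in parentheses is affine in $c$ and in $(y,z)$. By von Neumann's minimax theorem, a single pair $(y,z)\in\mathcal B$ makes it nonnegative for all $c\in\Delta$.

Put $\Phi_L(t)=\int_0^ty^*$ and $\Psi_L(t)=\int_0^tz^*$. Taking unit vectors for $c$, we see that $\Phi_L,\Psi_L$ satisfy \eqref{VPP} for $|n|\leq L$. By (F1), $\Lambda_{\Phi_L}(F)\leq\|F\|_Y$ and $\Lambda_{\Psi_L}(F)\leq\|F\|_E$. In particular, $\Phi_L\leq\varphi_Y$ and $\Psi_L\leq\varphi_E$. By Helly's theorem, along a subsequence $\Phi_L\to\Phi$ and $\Psi_L\to\Psi$ pointwise on $(0,\infty)$. The limits are quasi-concave and satisfy \eqref{VPP}. Also $\Phi(\infty)\leq\liminf\Phi_L(\infty)$, and likewise for $\Psi$. Fatou's lemma gives the remaining assertions.
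\end{proof}

\begin{proof}[Proof of the estimate $\Omega\lesssim\omega$ in Theorem \ref{modulus}]
Dividing the norms of $Y$ and $Z$ by $a$ and $b$ divides the norm of $E$ by $a^{j/k}b^{1-j/k}$. Since our constants do not depend on the spaces, we may assume $a=b=1$. Let $\omega_0>0$ be the supremum in \eqref{omegadisc}, and assume that it is finite. By homogeneity,
\[
\|f_c\|_X\leq\omega_0(\|g_c\|_Y+\|f_c\|_E),\qquad c\in\mathcal C.
\]
Fix $v$ with $\|v\|_{X'}\leq1$ and put $V(t)=\omega_0^{-1}\int_0^tv^*$. Since $\sum_nc_nV(2^n)=\omega_0^{-1}\int_0^\infty f_cv^*$, Lemma \ref{minimax} applies and provides $\Phi$ and $\Psi$.

Let $u$ be admissible with $\|\nabla^ku\|_Y\leq1$ and $\|u\|_Z\leq1$, and let $w$ be a partial derivative of $u$ of order $j$. Then $\|w\|_E\lesssim1$, trivially for $j=0$ and by Theorem \ref{LRS} for $j\geq1$. If $\Phi(\infty)=\infty$, then $w^*(\infty)=0$, by admissibility for $j=0$ and by \eqref{tail} for $j\geq1$. Proposition \ref{key} yields
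\[
\omega_0^{-1}\int_0^\infty w^*v^*=\Lambda_V(w)\lesssim\|\nabla^mw\|_Y+\|w\|_E\lesssim1.
\]
Taking the supremum over $v$ and summing over $w$, we get $\|\nabla^ju\|_X\lesssim\omega_0$.
\end{proof}

\section{Optimality}\label{Optimality}

\subsection{Test functions}
We use two families of test functions. The first consists of concentric bumps, whose derivatives of order $j$ add up. The second consists of many small disjoint bumps, as in \cite{LRS1,HLYY}.

Let $B_t$ be the open ball of measure $t$ centred at the origin. Fix $\zeta\in C_c^\infty(B_{3/2})$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$. For $\rho>0$ put $\eta_\rho(x)=x_1^j\zeta(x/\rho)/j!$. This function is supported in $B_{3\rho^d/2}$ and satisfies
\begin{equation}\label{bump}
\partial_1^j\eta_\rho=1\ \text{ and }\ \nabla^k\eta_\rho=0\ \text{ on }B_{\rho^d},\qquad|\nabla^k\eta_\rho|\lesssim\rho^{-m},\qquad|\eta_\rho(x)|\leq|x|^j.
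\end{equation}

\begin{Lemma}\label{nested}
For every $c\in\mathcal C$ there is $u\in C_c^\infty(\R^d)$ with
\[
\|f_c\|_X\leq2\|\nabla^ju\|_X,\qquad\|\nabla^ku\|_Y\lesssim\|g_c\|_Y,\qquad\|u\|_Z\lesssim\|t^{j/d}f_c\|_Z.
\]
\end{Lemma}

\begin{proof}
Take $u=\sum_nc_n\eta_{2^{n/d}}$. Let $t=t(x)$ be the measure of the ball of radius $|x|$, so that $x\mapsto t(x)$ is measure preserving. If $\frac34\cdot2^n<t<2^n$, the summands with index less than $n$ vanish near $x$, and $\partial_1^ju(x)=\sum_{i\geq n}c_i=f_c(t)$. These values of $t$ fill half of $I_n$, so $(f_c)_*\leq2(\nabla^ju)_*$. By \eqref{bump}, almost everywhere,
\[
|\nabla^ku(x)|\lesssim g_c(t/2),\qquad|u(x)|\lesssim t^{j/d}f_c(t/2).
\]
It remains to apply (F2).
\end{proof}

\begin{Lemma}\label{scattered}
Let $e\in\mathcal C$ and $0<\rho_n\leq2^{n/d}$. There is $u\in C_c^\infty(\R^d)$ with $\|\sum e_n\chi_{I_n}\|_X\leq\|\nabla^ju\|_X$ and
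\[
\|\nabla^ku\|_Y\lesssim\Bigl\|\sum e_n\rho_n^{-m}\chi_{I_n}\Bigr\|_Y,\qquad\|u\|_Z\lesssim\Bigl\|\sum e_n\rho_n^{j}\chi_{I_n}\Bigr\|_Z.
\]
\end{Lemma}

\begin{proof}
For each $n$ with $e_n>0$ take $\lceil2^n\rho_n^{-d}\rceil$ translates of $e_n\eta_{\rho_n}$. Choose all the translates with disjoint supports, and let $u$ be their sum. Since $2^n\rho_n^{-d}\geq1$, the $n$th group is supported in a set of measure at most $3\cdot2^n$. On this set $|\nabla^ku|\lesssim e_n\rho_n^{-m}$ and $|u|\lesssim e_n\rho_n^j$, while $\partial_1^ju=e_n$ on a subset of measure at least $2^n$. Again (F2) completes the proof.
\end{proof}

The next lemma shows that these two families are all we need.

\begin{Lemma}\label{split}
Let $c\in\mathcal C$ satisfy $\|g_c\|_Y\leq a$ and $\|f_c\|_E\leq a^{j/k}b^{1-j/k}$. Then there are $c'\in\mathcal C$, numbers $e_n\geq0$ and radii $0<\rho_n\leq2^{n/d}$, $n\in\ZZ$, such that
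\begin{gather}
\|f_c\|_X\leq\|f_{c'}\|_X+2\Bigl\|\sum e_n\chi_{I_n}\Bigr\|_X,\label{s1}\\
\|g_{c'}\|_Y\leq a,\qquad\|t^{j/d}f_{c'}\|_Z\lesssim b,\label{s2}\\
\Bigl\|\sum e_n\rho_n^{-m}\chi_{I_n}\Bigr\|_Y\leq3a,\qquad\Bigl\|\sum e_n\rho_n^{j}\chi_{I_n}\Bigr\|_Z\leq2b.\label{s3}
\end{gather}
If $j=0$, one can take $c'=c$ and $e=0$.
\end{Lemma}

\begin{proof}
The last assertion is clear, so let $j\geq1$. Choose $G,K\geq0$ with $f_c\leq G^{j/k}K^{1-j/k}$, $\|G\|_Y\leq2a$ and $\|K\|_Z\leq2b$. Since $f_c$ is constant on each $I_n$, H\"older's inequality and (F3) allow us to replace $G$ and $K$ by their averages over these intervals. We then add $g_c$ to $G$, so that $g_c\leq G$ and $\|G\|_Y\leq3a$. Denote the values of $G$ and $K$ on $I_n$ by $G_n$ and $K_n$, and set
\[
J=\{n:K_n\leq2^{nk/d}G_n\},\qquad c'_n=c_n\chi_{\ZZ\setminus J}(n),\qquad e_n=f_c(2^n)\chi_J(n).
\]

For $n\notin J$ we have $2^{nj/d}c_n\leq2^{nk/d}G_n<K_n$. Thus $h_{c'}\leq K$, and \eqref{s2} follows from \eqref{hc}.

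If $e_n>0$, then $G_n,K_n>0$, and we put $\rho_n=(K_n/G_n)^{1/k}\leq2^{n/d}$. Otherwise we put $\rho_n=2^{n/d}$. From $e_n\leq G_n^{j/k}K_n^{1-j/k}$ we get $e_n\rho_n^{-m}\leq G_n$ and $e_n\rho_n^j\leq K_n$, which gives \eqref{s3}.

On $I_n$ we have $f_c=\sum_{i\geq n}c_i$. Cutting this sum at the first index $i\geq n$ that belongs to $J$, if there is one, we find
\[
f_c\leq f_{c'}+\sup_ie_i\chi_{(0,2^i]}.
\]
The set where the supremum exceeds $s$ is empty or equals $(0,2^i]$, where $i$ is the largest index with $e_i>s$. Since $2^i=2|I_i|$, (F2) gives \eqref{s1}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{modulus}]
We know that $\Omega_0\leq\Omega\lesssim\omega$. Let $c$ be as in \eqref{omegadisc} and apply Lemma \ref{split}. Note that $\Omega_0(Ca,Cb)=C\Omega_0(a,b)$. Lemma \ref{nested} and \eqref{s2} give $\|f_{c'}\|_X\lesssim\Omega_0(a,b)$. Lemma \ref{scattered}, applied to finite sections of $e$, together with \eqref{s3} and the Fatou property, gives $\|\sum e_n\chi_{I_n}\|_X\lesssim\Omega_0(a,b)$. By \eqref{s1}, $\omega\lesssim\Omega_0$.
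\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{modulus}, the validity of \eqref{GN} on either class of functions is equivalent to
\begin{equation}\label{omegatheta}
\omega(a,b)\lesssim a^\theta b^{1-\theta},\qquad a,b>0.
\end{equation}

Assume \eqref{omegatheta} and let $0\neq c\in\mathcal C$. For any $a\geq\|g_c\|_Y$ choose $b$ with $a^{j/k}b^{1-j/k}=\|f_c\|_E$. By \eqref{omegadisc},
\[
\|f_c\|_X\lesssim(a/b)^{\theta-j/k}\|f_c\|_E.
\]
If $\theta<j/k$, letting $a\to\infty$ gives a contradiction, which proves (i). If $\theta=j/k$, we get $\|f_c\|_X\lesssim\|f_c\|_E$. For $F\in E$, the function $\sum F^*(2^n)\chi_{I_n}$ lies between $F^*(2\,\cdot)$ and $F^*$ and is an increasing limit of functions $f_c$. Hence $E\hookrightarrow X$. Conversely, this embedding implies \eqref{omegatheta} with $\theta=j/k$ by the definition of $\omega$. This proves (ii).

Let $\theta>j/k$. By Lemma \ref{nested}, \eqref{GN} implies \eqref{Hardydisc}. Conversely, assume \eqref{Hardydisc}, take $c$ as in \eqref{omegadisc}, and apply Lemma \ref{split}. By \eqref{s2}, $\|f_{c'}\|_X\lesssim a^\theta b^{1-\theta}$. It remains to estimate the last term in \eqref{s1} when $j\geq1$. By the Fatou property we may assume $e\in\mathcal C$. For $l\geq0$, let $e^l$ be the restriction of $e$ to the indices with $2^{-l-1}<2^{-n/d}\rho_n\leq2^{-l}$. By \eqref{s3},
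\[
\|g_{e^l}\|_Y\lesssim2^{-lm}a,\qquad\|h_{e^l}\|_Z\lesssim2^{lj}b.
\]
Using \eqref{Hardydisc} and \eqref{hc}, we obtain
\[
\Bigl\|\sum e_n\chi_{I_n}\Bigr\|_X\leq\sum_{l\geq0}\|f_{e^l}\|_X\lesssim a^\theta b^{1-\theta}\sum_{l\geq0}2^{l(j-k\theta)}\lesssim a^\theta b^{1-\theta}.
\]
Thus \eqref{omegatheta} holds, and (iii) is proved.
\end{proof}

\subsection{The optimal target}
From now on $j/k<\theta\leq1$. We abbreviate
\begin{gather*}
N(g)=\|g\|_Y^\theta\|t^{j/d}Hg\|_Z^{1-\theta},\qquad D(\sigma,\tau)=\|t^{\frac md-1}\chi_{(\sigma,\tau)}\|_{Y'},\\
\alpha(t)=t^{-m/d}\varphi_Y(t),\qquad\beta(t)=t^{j/d}\varphi_Z(t).
\end{gather*}
Then $\kappa=\alpha^\theta\beta^{1-\theta}$ and $\beta(2t)\approx\beta(t)$, and $D(t,2t)\approx1/\alpha(t)$ by (F1). Taking $\tau=2t$ in the definition of $\psi$ gives
\begin{equation}\label{psileq}
\psi(\sigma)\lesssim\kappa(t)\qquad\text{for }t\geq\sigma.
\end{equation}

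\begin{Lemma}\label{weak}
For every $\sigma>0$,
\[
\sup_{g\in\mathcal G}\frac{Hg(\sigma)}{N(g)}\approx\sup_{g\in\mathcal G}\frac{(Hg)^{**}(\sigma)}{N(g)}\approx\frac1{\psi(\sigma)}.
\]
\end{Lemma}

\begin{proof}
Let $\tau\geq2\sigma$. Choose $g\in\mathcal G$ supported in $[\sigma,\tau]$ with $\|g\|_Y\leq1$ and $s:=Hg(\sigma)\geq D(\sigma,\tau)/2$. Then $Hg\leq s\chi_{(0,\tau)}$, so $N(g)\leq(s\beta(\tau))^{1-\theta}$ and $Hg(\sigma)/N(g)\geq s^\theta\beta(\tau)^{\theta-1}$. Hence the first supremum is at least $1/(2\psi(\sigma))$. It is clearly at most the second.

It remains to show that $(Hg)^{**}(\sigma)\lesssim N(g)/\psi(\sigma)$ when $\psi(\sigma)>0$. Put $a=\|g\|_Y$ and $b=\|t^{j/d}Hg\|_Z$. Since $Hg$ is nonincreasing, $Hg(\tau)\lesssim b/\beta(\tau)$ for all $\tau$. For $i\geq1$ let $x_i=aD(\sigma,2^i\sigma)$ and $y_i=b/\beta(2^i\sigma)$, and put $x_0=0$. Then, for $i\geq1$,
\[
Hg(\sigma)\leq x_{i-1}+Hg(2^{i-1}\sigma)\lesssim x_{i-1}+y_i,\qquad\min\{x_i,y_i\}\leq x_i^\theta y_i^{1-\theta}\leq\frac{N(g)}{\psi(\sigma)}.
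\]
If $x_i>y_i$ for some $i$, we use the first such $i$. Otherwise we take $i$ so large that $Hg(2^{i-1}\sigma)=0$. In both cases $Hg(\sigma)\lesssim N(g)/\psi(\sigma)$.

By Fubini's theorem,
\[
(Hg)^{**}(\sigma)=Hg(\sigma)+\frac1\sigma\int_0^\sigma t^{m/d}g\,dt\qquad\text{and}\qquad\int_0^\sigma t^{k/d}g\,dt\lesssim\int_0^\sigma t^{j/d}Hg\,dt.
\]
Since $k\theta>j$, H\"older's inequality and (F1) give
\[
\frac1\sigma\int_0^\sigma t^{m/d}g\,dt\leq\sigma^{\frac{k\theta-j}d}\Bigl(\frac1\sigma\int_0^\sigma g\,dt\Bigr)^\theta\Bigl(\frac1\sigma\int_0^\sigma t^{k/d}g\,dt\Bigr)^{1-\theta}\lesssim\frac{N(g)}{\kappa(\sigma)}.
\]
We conclude by \eqref{psileq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
The numerator in \eqref{dualnorm} equals $\int_0^\infty v^*Hg$. By (F1) and Theorem \ref{main}, \eqref{GN} is therefore equivalent to
\begin{equation}\label{dualform}
\|v\|_\theta\lesssim\|v\|_{X'}\qquad\text{for all }v.
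\end{equation}
Lemma \ref{weak} gives $\|\chi_{(0,\sigma)}\|_\theta\approx\sigma/\psi(\sigma)$. So \eqref{dualform} is impossible if $\psi(1)=0$.

Let $\psi(1)>0$. The functional $\|\cdot\|_\theta$ is homogeneous, monotone and rearrangement invariant. It is subadditive because $v\mapsto v^{**}$ is, and it has the Fatou property by monotone convergence. It is finite on $\chi_{(0,1)}$, hence on the characteristic function of every set of finite measure. The choice $g=\chi_{(1/2,1)}$ shows that it dominates a positive multiple of $v^{**}(1)$. Thus it is an r.i. Banach function norm. By duality, \eqref{dualform} means that $X_\theta\hookrightarrow X$, and $\varphi_{X_\theta}\approx\psi$ by (F1).

Finally, let $j\geq1$ and $\theta<1$. One half of \eqref{psikappa} is \eqref{psileq}. For the other, suppose that $\kappa_0=\inf_{t\geq\sigma}\kappa(t)>0$. Then $1/\alpha\leq\kappa_0^{-1/\theta}\beta^{(1-\theta)/\theta}$ on $[\sigma,\infty)$. Moreover, $\beta(t)\leq(t/\tau)^{j/d}\beta(\tau)$ for $t\leq\tau$. Summing a geometric series, we get
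\[
D(\sigma,\tau)\lesssim\sum_{i\geq0,\ 2^i\sigma<\tau}\frac1{\alpha(2^i\sigma)}\lesssim\kappa_0^{-1/\theta}\beta(\tau)^{(1-\theta)/\theta},
\]
that is, $\psi(\sigma)\gtrsim\kappa_0$.
\end{proof}

\subsection{Lorentz and Orlicz spaces}

\begin{proof}[Proof of Corollary \ref{separated}]
Quasi-concavity gives $\delta_{n+1}\geq2^{k/d-1}\delta_n$, so \eqref{sep} holds when $k>d$. If \eqref{GN} holds, then $\varphi_X\lesssim\psi\lesssim\kappa$ by Theorem \ref{optimal} and \eqref{psileq}.

Conversely, let $\varphi_X\lesssim\kappa$ and $0\neq c\in\mathcal C$. With $a=\|g_c\|_Y$ and $b=\|t^{j/d}f_c\|_Z$, restriction to $I_n$ shows that $c_n\alpha(2^n)\lesssim a$ and $c_n\beta(2^n)\lesssim b$. Since $\delta_n=\beta(2^n)/\alpha(2^n)$,
\[
\|f_c\|_X\leq\sum_nc_n\varphi_X(2^n)\lesssim\sum_n\min\{a\delta_n^{1-\theta},b\delta_n^{-\theta}\}\lesssim\sum_{l\in\ZZ}\min\{a2^{l(1-\theta)},b2^{-l\theta}\}\lesssim a^\theta b^{1-\theta}.
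\]
This is \eqref{Hardydisc}.
\end{proof}

\begin{Remark}
Points (ii) and (iii) of Theorem \ref{main} cannot be merged. The last computation also works for $\theta=j/k>0$, and it shows that \eqref{Hardy} then holds with $Y=Z=L^2$ and $X=L^{2,1}$. For this triple \eqref{GN} fails by (ii).
\end{Remark}

\begin{proof}[Proof of Corollary \ref{Lorentz}]
Here $\kappa(t)\approx t^\nu$ and $\delta_n\approx2^{n(\mu-\lambda)}$, and $\nu<1$ because $k\theta>j$. If $\nu<0$, then $\psi(1)=0$ by \eqref{psileq}. If $\nu\geq0$ and $\lambda\neq\mu$, Corollary \ref{separated} shows that $X_\theta=\Lambda_{t^\nu}$. This space is $L^{P,1}$ for $\nu>0$ and $L^\infty$ for $\nu=0$.

If $\lambda=\mu=0$, then $j=0$, $Z=L^\infty$ and $D(\sigma,\tau)\approx\|t^{-1/Q'}\chi_{(\sigma,\tau)}\|_{L^{Q',q'}}$. For $q>1$ this tends to infinity with $\tau$, so $\psi(1)=0$. For $q=1$ it is bounded uniformly in $\sigma$ and $\tau$, so $\psi\approx1$ and $X_\theta=L^\infty$. This proves (i)--(iii).

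Let $\lambda=\mu=\nu>0$. For $z_n\geq0$ and each of our Lorentz spaces,
\[
\Bigl\|\sum z_n\chi_{I_n}\Bigr\|_{L^{Q,q}}\approx\|(2^{n/Q}z_n)\|_{\ell^q}.
\]
This is obvious for $Q=\infty$. For $Q<\infty$ it follows from Young's convolution inequality, since the rearrangement is at least $z_n$ on $(0,2^{n-1})$ and at most $\sum_{i\geq n}z_i$ on $I_n$. Put $x_n=2^{n\nu}c_n$. Using $\nu>0$ and Young's inequality again, we get
\[
\|g_c\|_Y\approx\|x\|_{\ell^q},\qquad\|t^{j/d}f_c\|_Z\approx\|x\|_{\ell^r},\qquad\|f_c\|_{L^{P,s}}\approx\|x\|_{\ell^s}.
\]
Thus \eqref{Hardydisc} reads $\|f_c\|_X\lesssim\|x\|_{\ell^q}^\theta\|x\|_{\ell^r}^{1-\theta}$. We claim that this is equivalent to
\begin{equation}\label{seq}
\|f_c\|_X\lesssim\|x\|_{\ell},
\end{equation}
where $\ell=\ell^q$ if $q=r$ and $\ell=\ell^{p,1}$ if $q\neq r$. Only the second case needs a proof. The bound $x_i^*\leq\min\{i^{-1/q}\|x\|_{\ell^q},i^{-1/r}\|x\|_{\ell^r}\}$ gives $\|x\|_{\ell^{p,1}}\lesssim\|x\|_{\ell^q}^\theta\|x\|_{\ell^r}^{1-\theta}$. Conversely, these two quantities are comparable when $x$ is the characteristic function of a finite set. Since $x\mapsto f_c$ is linear, the layer-cake formula extends \eqref{seq} from such $x$ to all $x\in\mathcal C$.

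Next, \eqref{seq} is equivalent to
\[
\|F\|_X\lesssim\|(2^{n\nu}F^{**}(2^n))\|_\ell\qquad\text{for all }F.
\]
In one direction, take $c_n=F^{**}(2^n)$ for $|n|\leq L$, note that $F^*\leq2f_c$ on these $I_n$, and let $L\to\infty$. In the other, observe that
\[
2^{n\nu}f_c^{**}(2^n)=\sum_ix_i\,2^{(n-i)\nu}\min\{1,2^{i-n}\}
\]
is the convolution of $x$ with a summable sequence, because $0<\nu<1$. This identifies $X_\theta$ in (iv) and (v), and shows that $\|f_c\|_{X_\theta}\approx\|x\|_\ell$. In case (v) we have $1<p<\infty$. The last assertion follows, since $\ell^{p,1}\hookrightarrow\ell^s$ exactly when $s\geq p$, and $\ell^{p,1}\neq\ell^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Orlicz}]
Necessity follows from Theorem \ref{optimal}. The second formulation follows from \eqref{psikappa} and the monotonicity of $\varphi_X$. Assume that $\varphi_X\lesssim\psi$. By Lemma \ref{weak}, there is $C$ such that
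\begin{equation}\label{weaktype}
\varphi_X(\sigma)Hg(\sigma)\leq CN(g),\qquad\sigma>0,\ g\in\mathcal G.
\end{equation}
We upgrade this weak-type estimate by truncation and dilation.

Fix $g\in\mathcal G$, and put $f=Hg$, $a=\|g\|_Y$ and $b=\|t^{j/d}f\|_Z$. For those $l\in\ZZ$ for which $t_l=f_*(2^l)$ is positive, let $g_l=g\chi_{\{2^{l-1}<f\leq2^l\}}$. Since $f$ is continuous and nonincreasing, $Hg_l(t_l)=2^{l-1}$. Set
\[
\varepsilon_l=\max\Bigl\{\int_0^\infty M_1(g_l/a)\,dt,\ \int_0^\infty M_2(t^{j/d}Hg_l/b)\,dt\Bigr\}.
\]
We have $\sum g_l\leq g$ and $\sum Hg_l\leq f$, and Young functions are superadditive. Hence $\varepsilon_l\leq1$ and $\sum\varepsilon_l\leq2$.

Let $\varepsilon>0$ satisfy $\varepsilon_l\leq\varepsilon\leq1$, and put $\tilde g(t)=\varepsilon^{m/d}g_l(\varepsilon t)$. Then $H\tilde g(t)=Hg_l(\varepsilon t)$, and
\[
\|\tilde g\|_Y\leq\varepsilon^{m/d}a,\qquad\|t^{j/d}H\tilde g\|_Z\leq\varepsilon^{-j/d}b.
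\]
So $N(\tilde g)\leq\varepsilon^{(k\theta-j)/d}N(g)\leq N(g)$. Applying \eqref{weaktype} to $\tilde g$ at $\sigma=t_l/\varepsilon$ gives $2^{l-1}\varphi_X(t_l/\varepsilon)\leq CN(g)$, that is,
\[
t_l\,M_0\Bigl(\frac{2^{l-1}}{CN(g)}\Bigr)\leq\varepsilon.
\]
Taking the infimum over $\varepsilon$, we may replace $\varepsilon$ by $\varepsilon_l$. Splitting the integral over the sets $\{2^l<f\leq2^{l+1}\}$, we conclude that
\[
\int_0^\infty M_0\Bigl(\frac f{4CN(g)}\Bigr)dt\leq\sum_lt_l\,M_0\Bigl(\frac{2^{l-1}}{CN(g)}\Bigr)\leq2.
\]
Thus $\|Hg\|_X\leq8CN(g)$, and Theorem \ref{main} gives \eqref{GN}.
\end{proof}

\end{document}
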